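\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{que}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Normal crossings of free divisors]{A short proof of the normal crossing criterion for free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Schulze showed that a quasihomogeneous free divisor with normal crossings in codimension one has normal crossings everywhere. We give a short proof, which does not need quasihomogeneity.
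\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A reduced complex hypersurface is a free divisor if the vector fields tangent to it form a locally free module (see \cite[\S1]{Sai80}).
The first examples are the normal crossing divisors.
The singular locus of a free divisor is empty or Cohen--Macaulay of codimension one, so one expects its generic singularities to constrain the more special ones.
The most basic test of this expectation is the following

\begin{que}[{Faber~\cite[Que.~5]{Fab15}}]\label{que}
Suppose that a free divisor has normal crossings in codimension one. Must it have normal crossings at every point?
\end{que}

Granger and Schulze~\cite[Thm.~1.8]{GS14} showed that it must if its normalization is smooth (see also \cite[Thm.~A]{Fab15}).
Building on their result, Liao and Schulze settled the case of a divisor defined by a weighted homogeneous polynomial with positive weights.

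\begin{thm}[{Liao--Schulze~\cite[Thm.~3]{LS}}]\label{LS}
For quasihomogeneous germs of free divisors, being normal crossing is equivalent to being normal crossing in codimension one.
\end{thm}

Their proof first reduces to an irreducible divisor, using results of Faber and of Granger--Schulze.
It then identifies the Jacobian ideal with a Fitting ideal of the normalization by a result of Mond--Pellikaan, and deduces a bound on the degrees of a basis of logarithmic derivations.
Finally, Levi decompositions and representations of $\mathfrak{sl}_2$ are used to change the weights repeatedly until Lie's theorem applies.

The purpose of this note is to give a direct proof that needs none of these steps.
Since no weights occur in it, it answers Question~\ref{que} in general.

\begin{thm}\label{main}
For arbitrary germs of free divisors, being normal crossing is equivalent to being normal crossing in codimension one.
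\end{thm}

If the partial derivatives of an equation generate a radical ideal, then the divisor is normal crossing in codimension one (see \cite[Thm.~1.6, Rmk.~1.7]{GS14}).
Theorem~\ref{main} therefore also confirms Faber's conjecture that a free divisor with this property has smooth normalization (see \cite[\S2.2]{Fab15}).

Beyond the basics of local analytic geometry, the proof uses finiteness of normalization, Riemann's extension theorem and the Artin--Rees lemma.
No theorem on free divisors is assumed.
The argument runs as follows.

In \S\ref{res}, we attach to a basis $\delta_1,\dots,\delta_n$ of logarithmic derivations and to an irreducible component $Y$ a relation $\sum_ig_i\delta_i=0$, whose coefficients are holomorphic on the normalization $\tilde Y$ (see Proposition~\ref{relation}).
These coefficients are Saito's logarithmic residues, which are also the starting point of \cite{GS14} and \cite{LS}.

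In \S\ref{susp}, we recall the standard reduction to the case where all $\delta_i$ vanish at the origin (see Lemma~\ref{product}).

In \S\ref{nil} comes the new step, which is to freeze the coefficients of the relation.
On $\tilde Y$, the derivation $\eps=\sum_ig_i(0)\delta_i$ equals $\sum_i(g_i(0)-g_i)\delta_i$, and both factors of each summand vanish at the origin.
Hence $\eps$ is nilpotent on the cotangent space of $Y$ (see Proposition~\ref{nilpotent}).

In \S\ref{end}, we use that $\eps$ multiplies the equation of $Y$ by a unit.
As observed by Granger and Schulze~\cite[\S3]{GS06}, such a derivation is not nilpotent on the ambient cotangent space.
So the two cotangent spaces differ, which means that $Y$ is smooth.
The same derivations show that the components meet transversally.

\section{Residues on irreducible components}\label{res}

Let $X:=(\CC^n,0)$, and let $D\subset X$ be a divisor germ with reduced equation $f=f_1\cdots f_r$, where the $f_k\in\mm_X$ are irreducible.
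It is \emph{normal crossing} if $f_1,\dots,f_r$ are part of a coordinate system, that is, linearly independent in $\mm_X/\mm_X^2$.
It is \emph{normal crossing in codimension one} if a representative is normal crossing at all points outside an analytic subset $Z$ of codimension at least two in $D$.
We use the same symbols for germs and for sufficiently small representatives.

The module of logarithmic derivations is
\[
\Der_X(-\log D):=\{\delta\in\Der_\CC(\O_X)\mid\delta(f)\in\ideal{f}\}.
\]
It has rank $n$, and $D$ is called \emph{free} if this module is free.
It is the stalk of a coherent sheaf, namely the kernel of the map $\delta\mapsto\delta(f)|_D$.
Hence a basis at the origin is also a basis at all nearby points.
Since $\delta(f)\equiv(f/f_k)\,\delta(f_k)$ modulo $f_k$, every logarithmic $\delta$ satisfies
\begin{equation}\label{tangent}
\delta(f_k)\in\ideal{f_k},\quad k=1,\dots,r.
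\end{equation}

Fix a component $Y=\{f_k=0\}$, and let $\pi\colon\tilde Y\to Y$ be its normalization.
We use two classical facts (see \cite[Ch.~7, 8]{GR84}).
First, $\O_{\tilde Y}$ is the integral closure of $\O_Y$ in its field of fractions $\M_Y$, and it is a local ring with residue field $\CC$ that is finite over $\O_Y$.
Second, holomorphic functions on a normal space extend across analytic subsets of codimension at least two.

\begin{lem}\label{test}
Suppose that $D$ is normal crossing in codimension one.
\begin{enumerate}
\item[(a)] A function $h\in\M_Y$ lies in $\O_{\tilde Y}$ if and only if it is holomorphic on each branch of $(Y,p)$ for all $p\in Y\setminus Z$ near the origin.
\item[(b)] Every $\delta\in\Der_X(-\log D)$ induces a derivation of $\M_Y$ that preserves $\O_Y$ and $\O_{\tilde Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $p\notin Z$ the branches of $(Y,p)$ are smooth, so they are the germs of $\tilde Y$ at the points over $p$.
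The condition thus says that $h$ is holomorphic on $\tilde Y\setminus\pi^{-1}(Z)$.
As $\pi$ is finite, $\pi^{-1}(Z)$ has codimension at least two, and such an $h$ extends to $\tilde Y$.

(b) By \eqref{tangent}, $\delta$ acts on $\O_Y$ and hence on $\M_Y$.
By \eqref{tangent} applied at $p$, it is tangent to each branch of $(Y,p)$.
So it preserves the condition in (a).
\end{proof}

\begin{prp}\label{relation}
Suppose that $D$ is free and normal crossing in codimension one.
Let $\delta_1,\dots,\delta_n$ be a basis of $\Der_X(-\log D)$, and let $Y=\{f_k=0\}$.
Then there are $g_1,\dots,g_n\in\O_{\tilde Y}$ such that
\begin{align}
\sum_{i=1}^ng_i\delta_i&=0\quad\text{as a derivation of }\M_Y,\label{zero}\\
\sum_{i=1}^ng_i\cdot\frac{\delta_i(f_l)}{f_l}\Big|_Y&=
\begin{cases}
1&\text{if }l=k,\\
0&\text{if }l\ne k.
\end{cases}\label{one}
\end{align}
\end{prp}

\begin{proof}
As $f$ is reduced, some partial derivative $\p$ satisfies $\p(f)\ne0$ in $\O_Y$.
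The derivation $f\p$ is logarithmic, so we can write
\begin{equation}\label{expand}
f\p=\sum_{i=1}^nb_i\delta_i,\quad b_i\in\O_X,
\end{equation}
and define
\[
g_i:=\frac{b_i|_Y}{\p(f)|_Y}\in\M_Y.
\]
Then \eqref{zero} holds because $f$ vanishes on $Y$.
Applying \eqref{expand} to $f_l$ and dividing by $f_l$ gives
\[
\sum_{i=1}^nb_i\frac{\delta_i(f_l)}{f_l}=\frac{f}{f_l}\,\p(f_l).
\]
On $Y$, the right-hand side equals $\p(f)$ if $l=k$ and vanishes otherwise.
This proves \eqref{one}.

It remains to check that the $g_i$ satisfy the condition in Lemma~\ref{test}.(a).
Let $B$ be a branch of $(Y,p)$, where $p\in Y\setminus Z$.
Choose coordinates $z_1,\dots,z_n$ at $p$ such that $B=\{z_1=0\}$ and $f=z_1u$ with $u=z_2\cdots z_s$ for some $s\ge1$.
Setting $v_j:=\p(z_j)$, we have
\[
f\p=uv_1\cdot z_1\frac{\p}{\p z_1}+z_1\sum_{j=2}^nv_j\cdot u\frac{\p}{\p z_j}.
\]
The derivations $z_1\frac{\p}{\p z_1}$ and $u\frac{\p}{\p z_j}$, $j\ge2$, are logarithmic at $p$.
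Expand them in the basis $\delta_1,\dots,\delta_n$, and let $h_i\in\O_{X,p}$ be the coefficient of $\delta_i$ in $z_1\frac{\p}{\p z_1}$.
Comparison with \eqref{expand} yields
\[
b_i\equiv uv_1h_i\equiv\p(f)\,h_i\pmod{z_1}.
\]
Thus $g_i|_B=h_i|_B$ is holomorphic.
\end{proof}

\begin{rmk}
The content of this section is known, and the proofs are included for completeness.
Lemma~\ref{test}.(b) is a special case of a theorem of Seidenberg~\cite{Sei66}.
The $g_i$ are the residues on $Y$ of the logarithmic $1$-forms dual to the $\delta_i$, and their holomorphy on $\tilde Y$ is due to Saito~\cite[(2.13)]{Sai80}.
In these terms, \eqref{zero} says that holomorphic forms have residue zero, and \eqref{one} computes the residue of $df_l/f_l$.
\end{rmk}

\section{Splitting off smooth factors}\label{susp}

As in \cite{LS}, we call $D$ \emph{unsuspended} if all its logarithmic derivations vanish at the origin, that is, if they preserve $\mm_X$.
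The following reduction to this case goes back to Saito~\cite[(3.5), (3.6)]{Sai80}.

\begin{lem}\label{product}
Let $D$ be free and normal crossing in codimension one.
Unless $D$ is unsuspended, there are coordinates in which $D=D'\times(\CC,0)$ for a divisor germ $D'$ in $X':=(\CC^{n-1},0)$ with the same two properties.
\end{lem}

\begin{proof}
A logarithmic derivation that does not vanish at the origin equals $\frac{\p}{\p t}$ in suitable coordinates $(x',t)$.
From $\frac{\p f}{\p t}=af$ we get $f=\exp\bigl(\int_0^ta(x',\tau)\,d\tau\bigr)f(x',0)$.
We may therefore assume that $f\in\O_{X'}$, and we let $D'$ be its zero set in $X'$.

Since $t$ and $f$ are coprime, setting $t=0$ in the coefficients gives an isomorphism
\[
\Der_X(-\log D)/t\Der_X(-\log D)\cong\Der_{X'}(-\log D')\oplus\O_{X'}\frac{\p}{\p t}.
\]
So $\Der_{X'}(-\log D')$ is a direct summand of a finite free $\O_{X'}$-module, and hence free.

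The irreducible factors of $f$ at $p'\in D'$ remain irreducible at $(p',t)$.
Thus $D'$ is normal crossing at $p'$ exactly if $D$ is so at $(p',t)$.
It follows that $D'$ is normal crossing outside the analytic set $Z':=\bigcap_t\{p'\mid(p',t)\in Z\}$, where $t$ runs through a small disc.
As $Z'\times(\CC,0)\subset Z$, this set has codimension at least two in $D'$.
\end{proof}

\section{Nilpotence on cotangent spaces}\label{nil}

If $D$ is unsuspended, then its logarithmic derivations act on the spaces $\mm_X^d/\mm_X^{d+1}$.
They also act on the cotangent space $\mm_Y/\mm_Y^2$ of each irreducible component $Y$.

\begin{prp}\label{nilpotent}
Let $D$ be unsuspended, free and normal crossing in codimension one.
For each component $Y=\{f_k=0\}$ there is an $\eps_k\in\Der_X(-\log D)$ such that
\begin{enumerate}
\item[(a)] $\eps_k(f_k)\in(1+\mm_X)f_k$ and $\eps_k(f_l)\in\mm_Xf_l$ for $l\ne k$;
\item[(b)] $\eps_k$ acts nilpotently on $\mm_Y/\mm_Y^2$.
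\end{enumerate}
\end{prp}

\begin{proof}
Take $\delta_i$ and $g_i$ as in Proposition~\ref{relation}.
Let $\nn$ be the maximal ideal of $\O_{\tilde Y}$, let $g_i(0)\in\CC$ be the class of $g_i$ modulo $\nn$, and set
\[
\eps_k:=\sum_{i=1}^ng_i(0)\,\delta_i.
\]
Reducing \eqref{one} modulo $\nn$ gives (a).

To prove (b), we first check that each $\delta_i$ preserves $\nn$.
It preserves $\mm_Y$ because $D$ is unsuspended, and hence $\mm_Y\O_{\tilde Y}$ by Lemma~\ref{test}.(b).
By finiteness of $\O_{\tilde Y}$ over $\O_Y$, there is an $e\ge1$ with $\nn^e\subset\mm_Y\O_{\tilde Y}\subset\nn$.
For $h\in\nn$, the Leibniz rule now gives
\[
e!\,\delta_i(h)^e\in\delta_i^e(h^e)+h\O_{\tilde Y}\subset\nn,
\]
so $\delta_i(h)\in\nn$.

By \eqref{zero}, we have
\[
\eps_k=\sum_{i=1}^n\bigl(g_i(0)-g_i\bigr)\delta_i\quad\text{on }\O_{\tilde Y}.
\]
The coefficients lie in $\nn$, so $\eps_k(\nn)\subset\nn^2$, and therefore $\eps_k(\nn^j)\subset\nn^{j+1}$ for all $j\ge1$.
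The Artin--Rees lemma (see \cite[Thm.~8.5]{Mat86}), applied to the finite $\O_Y$-modules $\O_Y\subset\O_{\tilde Y}$, provides an $N$ with $\mm_Y^N\O_{\tilde Y}\cap\O_Y\subset\mm_Y^2$.
Hence
\[
\eps_k^{eN}(\mm_Y)\subset\nn^{eN}\cap\O_Y\subset\mm_Y^N\O_{\tilde Y}\cap\O_Y\subset\mm_Y^2.\qedhere
\]
\end{proof}

Part (a) is a componentwise form of the known Euler homogeneity of such divisors (see \cite[Rmk.~11]{Fab15}).
It is part (b) that forces the components to be smooth.

\section{Proof of the main theorem}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}, and hence of Theorem~\ref{LS}]
A normal crossing germ is normal crossing at all nearby points, which gives one implication.
Conversely, let $D$ be free and normal crossing in codimension one.
The product of a normal crossing germ with $(\CC,0)$ is normal crossing.
By Lemma~\ref{product} and induction on $n$, we may thus assume that $D$ is unsuspended; this is automatic for $n=1$.
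Let $\eps_1,\dots,\eps_r$ be the derivations from Proposition~\ref{nilpotent}.

Suppose that some $f_k$ has order $d\ge2$, and let $Y=\{f_k=0\}$.
Then $\mm_X/\mm_X^2=\mm_Y/\mm_Y^2$, and $\eps_k$ is nilpotent on this space by Proposition~\ref{nilpotent}.(b).
By the Leibniz rule, it is then nilpotent on $\mm_X^d/\mm_X^{d+1}$.
But by Proposition~\ref{nilpotent}.(a), it fixes the nonzero class of $f_k$ in $\mm_X^d/\mm_X^{d+1}$, a contradiction.

The classes $\bar f_1,\dots,\bar f_r\in\mm_X/\mm_X^2$ are therefore all nonzero.
By Proposition~\ref{nilpotent}.(a), applying $\eps_k$ to a linear relation $\sum_lc_l\bar f_l=0$ gives $c_k\bar f_k=0$, so $c_k=0$.
Thus $\bar f_1,\dots,\bar f_r$ are linearly independent, and $D$ is normal crossing.
\end{proof}

\begin{thebibliography}{Mat86}

\bibitem[Fab15]{Fab15}
E.~Faber, \emph{Characterizing normal crossing hypersurfaces}, Math. Ann. \textbf{361} (2015), no.~3--4, 995--1020.

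\bibitem[GR84]{GR84}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Grundlehren Math. Wiss., vol.~265, Springer, Berlin, 1984.

\bibitem[GS06]{GS06}
M.~Granger and M.~Schulze, \emph{On the formal structure of logarithmic vector fields}, Compos. Math. \textbf{142} (2006), no.~3, 765--778.

\bibitem[GS14]{GS14}
M.~Granger and M.~Schulze, \emph{Normal crossing properties of complex hypersurfaces via logarithmic residues}, Compos. Math. \textbf{150} (2014), no.~9, 1607--1622.

\bibitem[LS14]{LS}
X.~Liao and M.~Schulze, \emph{Quasihomogeneous free divisors with only normal crossings in codimension one}, arXiv:1402.2937, 2014.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge University Press, Cambridge, 1986.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), no.~2, 265--291.

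\bibitem[Sei66]{Sei66}
A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\end{thebibliography}

\end{document}
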